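\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The perturbation determinants of Schr\"odinger operators\\ with complex potentials on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which analytic functions occur as the perturbation determinant, or reciprocal transmission coefficient, of a Schr\"odinger operator on the line with a complex potential. We do this for potentials with $\int(1+|x|)|V(x)|\,dx<\infty$, for the subclasses defined by polynomial and subexponential weights, and for Schwartz potentials. Apart from regularity, the only constraint comes from the fact that the transfer matrix has determinant one. There is no condition on the zeros, and no hypothesis on the solvability of the Marchenko equation. It follows that the possible configurations of eigenvalues and spectral singularities are exactly the zero sets of the corresponding analytic Wiener algebra.
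\end{abstract}

\section{Introduction.}

We study the stationary Schr\"odinger equation on the line,
\begin{equation}\label{SE}
-f''+V(x)f=k^2f,\qquad x\in\R,
\end{equation}
with a \emph{complex-valued} potential in $L^1_w$, that is,
\begin{equation}
\int_\R w(x)|V(x)|\,dx<\infty,\qquad w(x):=(1+|x|)\,\omega(x).
\end{equation}
The weight $\omega\ge1$ is continuous, even and nondecreasing on $\R^+:=(0,\infty)$, and it satisfies
\begin{equation}\label{weight}
\omega(x+y)\le\omega(x)\omega(y),\qquad \int_\R\frac{\log\omega(x)}{1+x^2}\,dx<\infty .
\end{equation}
In particular, $\log\omega(x)=o(|x|)$. The choice $\omega=1$ gives the Faddeev class $L^1_1$. Other examples are $(1+|x|)^n$ and $e^{|x|^\beta}$, $0<\beta<1$. Let $H=-\partial_x^2+V$ be the operator defined in $L^2(\R)$ by quadratic forms. Let $f_\pm(k,x)$, $\im k\ge0$, be the Jost solutions of \eqref{SE}, for which $e^{\mp ikx}f_\pm(k,x)\to1$ as $x\to\pm\infty$. With $[f,g]:=fg'-f'g$, we set
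\begin{equation}
a_V(k):=\frac{[f_-(k,\cdot),f_+(k,\cdot)]}{2ik}.
\end{equation}
This function is the reciprocal of the transmission coefficient. It is also the perturbation determinant of $H$ with respect to $-\partial_x^2$ at the energy $k^2$ \cite{GM}. Its zeros in the upper half-plane are the square roots of the eigenvalues of $H$ outside $[0,\infty)$, and their orders are the algebraic multiplicities (see, for example, \cite{FLS}). Its zeros in $\R\setminus\{0\}$ correspond to the spectral singularities.

Complex potentials describe media with absorption and gain, where a spectral singularity is a resonance of zero width \cite{Mo}. Since there is no spectral theorem, much of what is known about $H$ has been obtained by applying function theory to the determinant. This method goes back to Naimark \cite{Na} and Pavlov \cite{Pa}, and it underlies recent eigenvalue bounds and trace formulas \cite{BFV,FLS,Ko}. It leaves open the converse question: which analytic functions are determinants, and hence which spectra occur? For real potentials the answer is contained in the Faddeev--Marchenko theory \cite{DT,Fa,Ma}, where a positivity argument shows that the Marchenko equation is uniquely solvable. For complex data that equation can fail to be solvable. Moreover, the determinant can have infinitely many zeros, some of them real, so that the reflection coefficient is unbounded.

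Our goal is to describe the range of the map $V\mapsto a_V$ for complex potentials.

\subsection*{Notation.}

We write $\C^+$ for the open upper half-plane and $\cS$ for the Schwartz class on $\R$. For a function of $k$ we put $\tilde f(k):=f(-k)$. Further,
\[
\kappa(k):=\frac{k}{k+i},\qquad \hat\phi(k):=\int_\R e^{2iks}\phi(s)\,ds .
\]
The weighted Wiener algebras $\cA_\omega$ and $\cA_w$ consist of the functions $\hat\phi$ with $\phi\in L^1_\omega$ and $\phi\in L^1_w$, respectively. By $\cB$ we denote the set of all $\hat\phi$ such that $\phi$ is locally absolutely continuous on $\R\setminus\{0\}$, tends to zero at $\pm\infty$, and satisfies
\[
\int_{\R\setminus\{0\}}w(s)|\phi'(s)|\,ds<\infty .
\]
The subspace where $\phi$ has no jump at $s=0$ is $\cB_0$. A superscript $+$, as in $\cA_w^+$ or $\cB^+$, means that $\phi(s)=0$ for $s<0$. In that case $\hat\phi$ is regarded as a function on $\overline{\C^+}$. The letters $C,c$ in estimates stand for positive constants whose values may change.

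\subsection{Main results.}

As in the selfadjoint theory, there are two cases. A potential is \emph{exceptional} if $f_+(0,\cdot)$ and $f_-(0,\cdot)$ are linearly dependent, and it is \emph{generic} otherwise.

\begin{theorem}[Potentials in $L^1_w$]\label{T1}
Let $a$ be analytic in $\C^+$ and continuous in $\overline{\C^+}\setminus\{0\}$. There is a complex potential $V\in L^1_w$ with $a_V=a$ if and only if there is a function $b$ on $\R\setminus\{0\}$ such that
\begin{equation}\label{det}
a(k)a(-k)-b(k)b(-k)=1,\qquad k\in\R\setminus\{0\},
\end{equation}
and one of the following conditions holds:
\begin{itemize}
\item[\rm(E)] $a-1\in\cB^+$ and $b\in\cB_0$;
\item[\rm(G)] $\kappa a-1\in\cB^+$, $\kappa b\in\cB_0$, and $(\kappa a)(0)=-(\kappa b)(0)\ne0$.
\end{itemize}
The potential is exceptional in case {\rm(E)} and generic in case {\rm(G)}.
\end{theorem}

For Schwartz potentials the auxiliary function $b$ can be eliminated.

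\begin{theorem}[Schwartz potentials]\label{T2}
Let $a$ be analytic in $\C^+$. There is a complex potential $V\in\cS$ with $a_V=a$ if and only if
\begin{itemize}
\item[\rm(i)] $ka(k)$ extends continuously to $\overline{\C^+}$ and is $C^\infty$ on $\R$;
\item[\rm(ii)] $a(k)\to1$ as $|k|\to\infty$ in $\overline{\C^+}$;
\item[\rm(iii)] $k^2\big(a(k)a(-k)-1\big)\in\cS$.
\end{itemize}
\end{theorem}

\subsubsection{Eigenvalues and spectral singularities.}

Theorem \ref{T1} reduces the description of the possible spectra to a problem about the linear Fourier transform, with the same weight.

\begin{corollary}[The possible spectra]\label{C1}
For every $\Phi\in1+\cA_w^+$ there are $V\in L^1_w$ and $\eta\in\cA^+_w$ such that $a_V=e^{-\eta}\Phi$. Conversely, $\kappa^2a_V\in1+\cA_w^+$ for every $V\in L^1_w$. Hence the zero sets in $\overline{\C^+}\setminus\{0\}$ of the determinants of potentials in $L^1_w$, counted with multiplicities in $\C^+$, are precisely those of the functions
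\[
1+\int_0^\infty e^{2iks}\phi(s)\,ds,\qquad \phi\in L^1_w(\R^+).
\]
\end{corollary}

\begin{corollary}\label{C2}
{\rm(a)} Let $0<\beta<1/2$ and $\lambda\ge0$. There is a potential with $\int e^{|x|^\beta}|V(x)|\,dx<\infty$ for which $H$ has infinitely many eigenvalues converging to $\lambda$. If $\lambda=0$, it can be chosen so that the spectrum of $H$ is real.

{\rm(b)} There is $V\in L^1_1$ such that $a_V$ has no zeros in $\C^+$ and is divisible in $H^\infty(\C^+)$ by the singular inner function $e^{-i/k}$.
\end{corollary}

\subsection*{Comments on the results and on the literature.}

The closest earlier result concerns periodic potentials. Tkachenko \cite{Tk} characterized the discriminants of non-selfadjoint Hill operators, and Papanicolaou \cite{Pap} treated the discrete periodic case. Theorems \ref{T1} and \ref{T2} are counterparts of these results for decaying potentials, for which we know of no previous characterization. Non-selfadjoint inverse problems on infinite intervals were studied by Lyantse \cite{Ly} and Blashchak \cite{Bl}, among others; see also \cite{Yu}. In that theory a complete set of data is prescribed, and the unique solvability of the main equation is kept among the hypotheses. We prescribe only $a$, and we prove solvability. The function $b$ in Theorem \ref{T1} is modified in the course of the proof. The potential is not unique, and we do not estimate its norm.

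Pavlov \cite{Pa} proved that on the half-line there are finitely many eigenvalues if $V=O(e^{-c\sqrt x})$. He showed that the exponent $1/2$ is sharp by examples with a real potential and a complex boundary condition. B\"ogli \cite{Bo} obtained accumulation at positive energies with a complex potential, in one dimension for $V\in L^p$, $p>1$, and without control of the rate of decay. Corollary \ref{C2}(a) does this on the line for every exponent below $1/2$, and Corollary \ref{C1} gives all the possible spectra. Corollary \ref{C2}(b) shows that the singular measure in the trace formulas of Korotyaev \cite{Ko} can be nonzero.

In the proof we use the freedom to multiply $b$ by the exponential of an odd function, and we use it twice. First, we arrange that $b-i$ is divisible by $a$ near the real zeros of $a$. The quotient $b/a$ is then the sum of an element of $\cB_0$ and a meromorphic function. We integrate the latter along a line above all its poles, a device related to Zhou's treatment of spectral singularities for first order systems \cite{Zh}. Second, we multiply $b$ by $e^{2i\zeta\theta(k)}$, where $\zeta\in\C$ and $\theta$ is a bounded odd approximation of $k$. For a suitable real $\zeta$ this is nearly a long translation, which makes the Marchenko operator small. Analyticity in $\zeta$ then gives solvability for all the relevant $x$ and almost every $\zeta$. Deformations of this kind are the isospectral flows of the KdV theory, and their use to leave the singular set is familiar from Segal and Wilson \cite{SW}.

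The use of Wiener's theorem under a first moment condition goes back to Agranovich and Marchenko \cite{AM}; see \cite{EKMT} for real potentials on the line. When we divide by $a$, we separate bounded and large energies by cut-offs and apply the local Wiener theorem, as Naumkin and Weder \cite{NW} do for the Jost matrix. A Banach algebra adapted to the first moment condition also appears in \cite{MS}.

Section \ref{S2} contains the tools. We discuss the algebra $\cB$ in Subsection \ref{SS1}, the direct problem in Subsection \ref{SS2}, and the Marchenko equation with a complex kernel in Subsection \ref{SS3}. In Section \ref{S3} we construct the potential and prove the results stated above.

\section{Scattering for complex potentials.}\label{S2}

\subsection{The Wiener algebras.}\label{SS1}

We need two classical consequences of \eqref{weight}, which hold for both $\cA_\omega$ and $\cA_w$ \cite{Do,RS}. The first is the existence of \emph{cut-offs}. Given a compact subset of an open set $U\subset\R$, there is $\chi\in\cA_w$ with $0\le\chi\le1$ that equals $1$ near the compact set and has compact support in $U$. In particular, a function with compact support that is locally in $\cA_\omega$ belongs to $\cA_\omega$.

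The second is the Wiener--L\'evy theorem. If $f$ agrees near $k_0$ with an element of $\cA_\omega$ and $\Psi$ is analytic near $f(k_0)$, then $\Psi(f)$ agrees near $k_0$ with an element of $\cA_\omega$. If $f\in\C+\cA_\omega$ and $\Psi$ is analytic near the closure of $f(\R)$, then $\Psi(f)\in\C+\cA_\omega$.

If $\hat\phi\in\cB$, then $\int\omega|\phi|\le\int w|\phi'|$. Integrating by parts, we see that $f\in\cB$ if and only if $f\in\cA_\omega$ and $kf\in\C+\cA_w$. Since $\cA_w=\{g\in\cA_\omega:\partial_kg\in\cA_\omega\}$, this is equivalent to
\begin{equation}\label{Bchar}
f\in\cA_\omega,\qquad kf\in\C+\cA_\omega,\qquad k\,\partial_kf\in\cA_\omega ,
\end{equation}
where the derivative is taken for $k\neq0$. An element $f$ of $\cB$ lies in $\cB_0$ exactly when $kf\to0$ at infinity. We say that $f$ is \emph{of class $\cB$} in an open set if $f$ and $k\,\partial_kf$ are locally in $\cA_\omega$ there.

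\begin{proposition}\label{Palg}
\begin{itemize}
\item[\rm(a)] $\C+\cB$ is a Banach algebra, $\cB\cdot\cB\subset\cB_0$, and $(k+i)^{-1}\cA_w\subset\cB_0$.
\item[\rm(b)] Both forms of the Wiener--L\'evy theorem hold for $\cB$. Elements of $\cA_w$ and real analytic functions are of class $\cB$. A function of class $\cB$ in $\R$ with compact support belongs to $\cB_0$.
\item[\rm(c)] Let $A\in1+\cB$ and let $f$ be of class $\cB$ in $\R$. If $Af$ belongs to $\cB$, or to $\cB_0$, then so does $f$.
\item[\rm(d)] If $f\in\cB$ and $\kappa f$ is the boundary value of a bounded analytic function in $\C^+$, then $f\in\cB^+$.
\end{itemize}
\end{proposition}

\begin{proof}
Parts (a) and (b) follow from \eqref{Bchar}, the product and chain rules, and the fact that $(k+i)^{-1}\in\cA_w^+\cap\cB^+$.

For (c), take a cut-off $\chi$ equal to $1$ where $|A-1|\ge1/2$. By (b), $A_1:=1+(1-\chi)(A-1)$ is invertible in $\C+\cB$. The function $f-Af/A_1$ is of class $\cB$ and has compact support, so it belongs to $\cB_0$.

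For (d), write $f=\hat\phi$. Then $kf=(k+i)\kappa f$ is the transform of a distribution supported in $[0,\infty)$. Hence $\phi'=0$, and so $\phi=0$, on $(-\infty,0)$.
\end{proof}

We shall also use the following remark twice. If $G\in L^1_w(x_0,\infty)$ and $\sigma(x)=\int_x^\infty|G|$, then $(1+|x|)\sigma$ is bounded and $\omega\sigma$ is integrable on $(x_0,\infty)$. Therefore
\begin{equation}\label{sigma}
\sigma^2\in L^1_w(x_0,\infty).
\end{equation}

\subsection{The Jost solutions and the transfer matrix.}\label{SS2}

For real $k\ne0$ we have $[\tilde f_+,f_+]=[f_-,\tilde f_-]=2ik$. Thus
\begin{equation}\label{ab}
f_-=a_V\tilde f_++b_Vf_+,\qquad b_V:=-\frac{[f_-,\tilde f_+]}{2ik},\qquad a_V\tilde a_V-b_V\tilde b_V=1 .
\end{equation}
We put $m_\pm:=e^{\mp ikx}f_\pm$.

\begin{proposition}\label{Pjost}
If $V\in L^1_w$, then for each $x$ we have $m_\pm(\cdot,x)-1\in\cB^+$ and $m_\pm'(\cdot,x)\in\cA_w^++\cB^+$.
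\end{proposition}

\begin{proof}
By reflection and translation it is enough to consider $m_+$ at $x=0$. Let $G_k(t):=\int_0^te^{2iks}ds$. Iteration of the Volterra equation $m_+(k,x)=1+\int_x^\infty G_k(t-x)V(t)m_+(k,t)\,dt$ gives $m_+(k,0)=1+\sum_{n\ge1}\mu_n(k)$, where
\[
\mu_n(k)=\int_{0=x_0<x_1<\dots<x_n}\ \prod_{j=1}^nV(x_j)\,G_k(x_j-x_{j-1})\,dx_1\cdots dx_n .
\]
The product of the factors $G_k$ is the transform of a positive measure on $[0,x_n]$ of mass at most $x_1\cdots x_n$. Multiplication by $2ik$ turns the last factor into $e^{2ik(x_n-x_{n-1})}-1$. This gives a measure on $[0,x_n]$ of total variation at most $2x_1\cdots x_{n-1}$. Hence
\[
\|\mu_n\|_{\cA_\omega}+\|2ik\mu_n\|_{\C+\cA_w}\le \frac{C\,\|V\|_{L^1_w}^{\,n}}{(n-1)!},
\]
and the series converges in $\cB^+$.

The series for $m'_+(k,0)$ is obtained by replacing $G_k(x_1)$ with $-e^{2ikx_1}$. Its first term belongs to $\cA_w^+$. The other terms obey the same estimate, with $(n-2)!$ in place of $(n-1)!$.
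\end{proof}

\begin{proposition}\label{Pdirect}
Let $V\in L^1_w$. The pair $(a_V,b_V)$ satisfies {\rm(G)} if $V$ is generic and {\rm(E)} if $V$ is exceptional. In both cases $\kappa a_V-1\in\cB^+$ and $\kappa b_V\in\cB_0$.
\end{proposition}

\begin{proof}
Evaluating the Wronskians at $x=0$, we get
\[
\kappa a_V=\kappa\,m_+m_-+\frac{m_-m_+'-m_-'m_+}{2i(k+i)},\qquad
\kappa b_V=-\frac{m_-\tilde m_+'-m_-'\tilde m_+}{2i(k+i)} .
\]
Propositions \ref{Palg}(a) and \ref{Pjost} give the last assertion. Also, $(\kappa a_V)(0)=-(\kappa b_V)(0)=-\frac12[f_-(0,\cdot),f_+(0,\cdot)]$. This settles the generic case.

Let $V$ be exceptional and put $\psi:=f_+(0,\cdot)$. Choose $x_1$ so that $|\psi|\ge1/2$ on $[x_1,\infty)$. On this half-line $q:=\psi'/\psi$ satisfies $|q(x)|\le C\int_x^\infty|V|$. By \eqref{sigma}, $2q^2-V\in L^1_w(x_1,\infty)$. The Darboux transform $g:=(f_+'-qf_+)/(ik)$ solves \eqref{SE} with the potential $2q^2-V$, and $e^{-ikx}g\to1$ as $x\to\infty$. So $g$ is the Jost solution for that potential, and $g(\cdot,x_1)$ is of class $\cB$ in $\R$ by Proposition \ref{Pjost}. Since $[\psi,f_+]'=-k^2\psi f_+$, we have for every $x$
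\[
k^{-1}[\psi,f_+](x)=i\psi(x_1)g(k,x_1)+k\int_x^{x_1}\psi(t)f_+(k,t)\,dt .
\]
The integral is a linear combination of $f_+(k,x_1)$ and $f'_+(k,x_1)$ with coefficients that are entire in $k$. Hence $k^{-1}[\psi,f_+](x)$ is of class $\cB$ in $\R$. As $\psi$ is a multiple of $f_-(0,\cdot)$, the same holds for $k^{-1}[\psi,f_-](x)$.

We now use the identity $\psi[f_1,f_2]=f_1[\psi,f_2]-f_2[\psi,f_1]$ at $x=x_1$. It shows that $a_V$ and $b_V$ are of class $\cB$ in $\R$. Condition (E) follows from Proposition \ref{Palg}(c), with $A=\kappa$, and Proposition \ref{Palg}(d).
\end{proof}

\subsection{The Marchenko equation with a complex kernel.}\label{SS3}

Let $F$ be a locally absolutely continuous complex function on $[x_0,\infty)$ such that
\begin{equation}\label{Fcond}
F(+\infty)=0,\qquad F'\in L^1_w(x_0,\infty).
\end{equation}
For $x\ge x_0$ we define an operator on $L^1(\R^+)$ by
\[
(\cH_x\phi)(y):=\int_0^\infty F(x+y+t)\phi(t)\,dt .
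\]
An operator with kernel $G(y+t)$, $G\in L^1(\R^+)$, is compact on $L^1(\R^+)$ and on $L^2(\R^+)$, with norm at most $\|G\|_{L^1}$. Thus $\cH_x$ is compact, it is a $C^1$ function of $x$ in the operator norm, and it tends to zero as $x\to\infty$.

The next statement is classical for real $F$ \cite{DT,Ma}. We include the proof to show that it does not require $F$ to be real.

\begin{proposition}\label{Pmar}
Suppose that \eqref{Fcond} holds and that $I+\cH_x$ is invertible for all $x\ge x_0$. Let $K(x,\cdot)\in L^1(\R^+)$ be the solution of
\begin{equation}\label{Mar}
K(x,y)+F(x+y)+\int_0^\infty F(x+y+t)K(x,t)\,dt=0,\qquad y\ge0 .
\end{equation}
Then $x\mapsto K(x,\cdot)$ is $C^1$ with values in $L^1(\R^+)$, the function $V(x):=-\frac{d}{dx}K(x,0)$ belongs to $L^1_w(x_0,\infty)$, and
\[
f(k,x):=e^{ikx}\Big(1+\int_0^\infty K(x,y)e^{2iky}\,dy\Big)
\]
is the Jost solution $f_+$ for $V$.
\end{proposition}

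\begin{proof}
The inverses $(I+\cH_x)^{-1}$ are $C^1$ in $x$ and uniformly bounded, which gives the first assertion. Put $\sigma(x):=\int_x^\infty|F'|$, so that $|F|\le\sigma$. From \eqref{Mar} and its derivative in $x$ we obtain
\[
\|K(x,\cdot)\|_{L^1}\le C\int_x^\infty\sigma,\qquad |K(x,y)|\le C\sigma(x+y),\qquad \|\partial_xK(x,\cdot)\|_{L^1}\le C\sigma(x).
\]
Setting $y=0$ in \eqref{Mar} and differentiating, we find
\begin{equation}\label{Vform}
V(x)=F'(x)+\int_0^\infty\big(F'(x+t)K(x,t)+F(x+t)\partial_xK(x,t)\big)\,dt .
\end{equation}
Hence $|V|\le|F'|+C\sigma^2$, and $V\in L^1_w(x_0,\infty)$ by \eqref{sigma}.

Assume first that $F$ is smooth and vanishes for large arguments. We apply $\partial_x(\partial_x-\partial_y)$ to \eqref{Mar} and integrate by parts once. The result is
\[
(I+\cH_x)(K_{xx}-K_{xy})=F(x+\cdot)K_x(x,0)=-V(x)F(x+\cdot).
\]
Therefore $K_{xx}-K_{xy}=VK$. For $m:=e^{-ikx}f$ this gives
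\[
m''+2ikm'=\int_0^\infty(K_{xx}-K_{xy})e^{2iky}\,dy-K_x(x,0)=Vm,
\]
which is \eqref{SE}.

In general, take functions $F_n$ of this kind with $F_n'\to F'$ in $L^1_w$. For large $n$ the corresponding operators are invertible for all $x\ge x_0$. The kernels $K_n$ converge to $K$ in $L^1\cap L^\infty$, and $\partial_xK_n\to\partial_xK$ in $L^1$, uniformly in $x$. By \eqref{Vform}, $V_n\to V$ in $L^1_{\rm loc}$. So $f$ solves \eqref{SE}. Finally, $m\to1$ as $x\to\infty$.
\end{proof}

The invertibility required above will come from the following fact.

\begin{proposition}\label{Pgen}
Let $J$ be an open interval. Let $\mathcal K(x,\zeta)$, $(x,\zeta)\in J\times\C$, be compact operators on a Banach space, $C^1$ in $(x,\zeta)$ and entire in $\zeta$ with respect to the operator norm. Suppose that for each $x\in J$ the operator $I+\mathcal K(x,\zeta)$ is invertible for at least one $\zeta$. Then, for almost every $\zeta\in\C$, it is invertible for all $x\in J$.
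\end{proposition}

\begin{proof}
Let $\Sigma\subset J\times\C$ be the set where invertibility fails. Given a point of $\Sigma$, choose a finite rank operator $\Pi$ such that $I+\mathcal K+\Pi$ is invertible near that point. There $\Sigma$ is the zero set of
\[
D(x,\zeta):=\det\big(I-\Pi(I+\mathcal K(x,\zeta)+\Pi)^{-1}\big).
\]
This function is $C^1$ and analytic in $\zeta$. By Cauchy's formula all the functions $\partial_\zeta^jD$ are $C^1$. By the analytic Fredholm theorem, the zeros of $D(x,\cdot)$ have finite order. So every zero of $D$ lies in one of the sets
\[
\{\partial^j_\zeta D=0,\ \partial_\zeta^{j+1}D\ne0\},\qquad j=0,1,\dots.
\]
By the implicit function theorem, each of these sets is locally the graph of a $C^1$ function $\zeta=\zeta(x)$. Hence the projection of $\Sigma$ to $\C$ is covered by countably many $C^1$ curves, and it has planar measure zero.
\end{proof}

\section{The potential with a prescribed determinant.}\label{S3}

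Let $(a,b)$ satisfy \eqref{det} and one of the conditions (E), (G). We put $\nu=0$ in case (E) and $\nu=1$ in case (G). We fix an integer $N\ge2$ and define
\[
A:=\kappa^\nu a\in1+\cB^+,\qquad \gamma:=i(1-A)^N .
\]
The value $N=2$ is enough for Theorem \ref{T1}. We have $\gamma\in\cB_0$, and $\gamma=O(|k|^{-N})$ at infinity in $\overline{\C^+}$. Moreover,
\begin{equation}\label{poly}
\frac{\gamma-i}{a}\quad\text{and}\quad\frac{1+\gamma^2}{a}\quad\text{are products of $\kappa^\nu$ with polynomials in $A$.}
\end{equation}
Let $Z$ be the set of real zeros of $A$. It is compact and has measure zero. We first remove the singularities of $b/a$ on $Z$.

\begin{proposition}\label{Pnorm}
The function $b$ can be changed, independently of $N$ and keeping the hypotheses, so that
\[
r^+:=\frac{b-\gamma}{a}\qquad\text{and}\qquad r^-:=\frac{\gamma-\tilde b}{a}
\]
extend to elements of $\cB_0$. In case {\rm(G)}, $r^\pm(0)=-1$.
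\end{proposition}

\begin{proof}
The set $U:=\{k\in\R:|a\tilde a|<1\}$ is open and symmetric, and it contains $Z\cup(-Z)$. In case (G) it omits a neighborhood of $0$. On $U$ the even function $\rho:=i\sqrt{1-a\tilde a}$, with the principal root, is of class $\cB$ and has no zeros. By \eqref{det}, $b\tilde b=\rho^2$.

If $0\in U$, we are in case (E) and $b(0)=\pm\rho(0)$. Changing the sign of $b$ if necessary, we may assume that $b(0)=\rho(0)$. Since $(b/\rho)(k)\,(b/\rho)(-k)=1$, the function $b/\rho$ has an odd continuous logarithm $\ell$ on $U$. Indeed, on a component of $U$ contained in $\R^+$ we choose any logarithm and extend it as an odd function. On the component containing $0$, if there is one, we take the logarithm that vanishes at $0$. By Proposition \ref{Palg}(b), $\ell$ is of class $\cB$.

Let $\chi$ be an even cut-off supported in $U$ and equal to $1$ near $Z\cup(-Z)$. We replace $b$ by $be^{-\chi\ell}$. The hypotheses are preserved, and now $b=\tilde b=\rho$ near $Z$. There,
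\[
r^+=-r^-=\frac{-i\,\tilde a}{1+\sqrt{1-a\tilde a}}-\frac{\gamma-i}{a},
\]
which is of class $\cB$ by \eqref{poly}.

Next, $Ar^+=\kappa^\nu(b-\gamma)$ and $Ar^-=\kappa^\nu(\gamma-\tilde b)$ belong to $\cB_0$, because $\kappa=\frac{k-i}{k+i}\,\tilde\kappa$. So $r^\pm$ are also of class $\cB$ outside $Z$, and Proposition \ref{Palg}(c) gives $r^\pm\in\cB_0$. In case (G) the same formulas give $r^\pm(0)=(\kappa b)(0)/(\kappa a)(0)=-1$.
\end{proof}

From now on $b$ is as in Proposition \ref{Pnorm}. Choose $\tau>0$ such that $|a(k)|\ge1/2$ for $k\in\overline{\C^+}$, $|k|\ge\tau/2$, and let $\Gamma:=\R+i\tau$. For $0<\varepsilon\le1/(4\tau)$ and $\zeta\in\C$ we set
\[
\theta(k):=\frac{k}{1+\varepsilon^2k^2},\qquad e_\zeta(k):=e^{2i\zeta\theta(k)} .
\]
Then $\tilde e_\zeta=e_{-\zeta}=1/e_\zeta$, and $e_\zeta$ is analytic and bounded for $|\im k|\le2\tau$. Since $\theta\in\cB$, the map $\zeta\mapsto e_\zeta$ is entire with values in $\C+\cB$. We define two Marchenko kernels $F^\pm_\zeta:=P^\pm_\zeta+Q^\pm_\zeta$ by
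\begin{equation}\label{PQ}
\int_\R P^\pm_\zeta(s)e^{-2iks}\,ds=r^\pm(k)e_{\pm\zeta}(k),\qquad
Q^\pm_\zeta(s):=\pm\frac1\pi\int_\Gamma\frac{\gamma(k)}{a(k)}\,e_{\pm\zeta}(k)\,e^{2iks}\,dk .
\end{equation}
Since $r^\pm e_{\pm\zeta}\in\cB_0$, the function $P^\pm_\zeta$ is absolutely continuous and integrable on $\R$, and its derivative is in $L^1_w$.

The function $\gamma e_{\pm\zeta}/a$ is analytic and $O(|k|^{-2})$ in a strip around $\Gamma$. By Cauchy's estimates, both this function and its product with $k$ belong to the Sobolev space $W^{1,2}(\Gamma)$. Therefore
\begin{equation}\label{Qint}
e^{2\tau s}Q^\pm_\zeta\in L^1(\R),\qquad e^{2\tau s}(Q^\pm_\zeta)'\in L^1(\R).
\end{equation}
All these functions are entire in $\zeta$ in the respective norms. In particular, $F^\pm_\zeta$ satisfies \eqref{Fcond} for every $x_0$. We denote the corresponding operators by $\cH^\pm_{x,\zeta}$.

\begin{proposition}\label{Psolv}
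Let $\varepsilon$ be small enough. Then, for almost every $\zeta\in\C$, both operators $I+\cH^\pm_{x,\zeta}$ are invertible on $L^1(\R^+)$ for all $x>-2$.
\end{proposition}

\begin{proof}
The kernels $F_0^\pm$ do not depend on $\varepsilon$. Choose $X>0$ with $\int_{X-2}^\infty|F_0^\pm|<1/2$. Then $\cH^+_{x+X,0}$ has norm less than $1/2$ on $L^2(\R^+)$ for all $x\ge-2$. We compare it with $\cH^+_{x,X}$.

The function $F_0^+(s+X)$ is given by \eqref{PQ} with $e^{2ikX}$ in place of $e_\zeta$. We estimate the contribution of $P$ by Plancherel's theorem, and that of $Q$ by the $L^1$ norm of the kernel. For $x\ge-2$ this yields
\[
\|\cH^+_{x,X}-\cH^+_{x+X,0}\|_{L^2\to L^2}\le\sup_\R|r^+|\,|e_X-e^{2ikX}|
+C\int_\Gamma\Big|\frac\gamma a\Big|\,|e_X-e^{2ikX}|\,|dk| .
\]
The function $\theta$ is real on $\R$, and $|\partial_k\theta|$ is bounded by an absolute constant for $|\im k|\le\tau$. Hence $e_X$ is bounded on $\R\cup\Gamma$ uniformly in $\varepsilon$. Also, $e_X\to e^{2ikX}$ locally uniformly as $\varepsilon\to0$. Since $r^+$ vanishes at infinity and $\gamma/a\in L^1(\Gamma)$, the right-hand side tends to zero.

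So, for small $\varepsilon$, the norm of $\cH^+_{x,X}$ on $L^2$ is less than $1$ for all $x\ge-2$. An $L^1$ solution of $\phi+\cH^+_{x,X}\phi=0$ is bounded, hence lies in $L^2$, and so it vanishes. By compactness, $I+\cH^+_{x,X}$ is invertible on $L^1$. The same argument applies to $I+\cH^-_{x,-X}$. It remains to apply Proposition \ref{Pgen} to each of the two families.
\end{proof}

We fix such $\varepsilon$ and $\zeta$, and we put $b_\zeta:=be_\zeta$, so that $a\tilde a-b_\zeta\tilde b_\zeta=1$. Proposition \ref{Pmar}, applied to $F^\pm_\zeta$, gives potentials $V^\pm\in L^1_w(-1,\infty)$ and their Jost solutions $f^\pm(k,x)$ at $+\infty$. For real $k\ne0$ we define
\begin{equation}\label{upm}
u^+:=a\tilde f^++b_\zeta f^+,\qquad u^-:=a\tilde f^--\tilde b_\zeta f^- .
\end{equation}

\begin{proposition}\label{Pcont}
For $x>-1$, the functions $u^\pm(\cdot,x)$ extend analytically to $\C^+$ and continuously to $\overline{\C^+}\setminus\{0\}$. In the strip $0\le\im k\le\tau$,
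\begin{equation}\label{strip}
u^\pm=a\,g^\pm\pm\gamma\,e_{\pm\zeta}f^\pm,
\end{equation}
where $g^\pm(\cdot,x)$ is continuous in the closed strip and analytic inside it. These statements remain true after one differentiation in $x$. In case {\rm(G)}, $g^\pm(0,x)=0$. Finally, as $|k|\to\infty$ in $\overline{\C^+}$,
\begin{equation}\label{asym}
e^{ikx}u^\pm\to1,\qquad\partial_x(e^{ikx}u^\pm)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
We treat the upper sign and omit the indices. The lower sign is obtained by replacing $(b,\gamma,\zeta)$ with $(-\tilde b,-\gamma,-\zeta)$. Extend $K(x,y)$ by zero to $y<0$, and for $y\in\R$ put
\begin{align*}
\Xi_1(y)&:=K(x,y)+P(x+y)+\int_0^\infty P(x+y+t)K(x,t)\,dt,\\
\Xi_2(y)&:=Q(x+y)+\int_0^\infty Q(x+y+t)K(x,t)\,dt .
\end{align*}
By Proposition \ref{Pmar} and \eqref{Qint}, $\Xi_1$ and $e^{2\tau y}\Xi_2$ are $C^1$ functions of $x$ with values in $L^1(\R)$. Equation \eqref{Mar} says that $\Xi_1=-\Xi_2$ for $y>0$. Hence $e^{2\tau y}\Xi_1$ has the same property. It follows that
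\[
g(k,x):=e^{-ikx}\Big(1+\int_\R\Xi_1(y)e^{-2iky}\,dy\Big)
\]
and $\partial_xg$ are continuous in the closed strip and analytic inside it.

For real $k$, \eqref{PQ} gives $g=\tilde f+re_\zeta f$. This proves \eqref{strip} on the real axis. It also shows that $g(0,x)=0$ when $r(0)=-1$. We define $u$ in the strip by \eqref{strip}.

For $k\in\Gamma$, Fourier inversion in \eqref{PQ} gives
\[
e^{-ikx}\int_\R\Xi_2(y)e^{-2iky}\,dy=\frac{\gamma e_\zeta}{a}\,f .
\]
Therefore, on $\Gamma$,
\begin{equation}\label{above}
u(k,x)=a(k)e^{-ikx}\Big(1+\int_{-\infty}^0(\Xi_1+\Xi_2)(y)\,e^{-2iky}\,dy\Big).
\end{equation}
The right-hand side and its derivative in $x$ are continuous for $\im k\ge\tau$ and analytic for $\im k>\tau$. By Morera's theorem they continue $u$ and $\partial_xu$ to all of $\C^+$. The limits \eqref{asym} follow from \eqref{strip}, \eqref{above}, the Riemann--Lebesgue lemma and the bound $\gamma=O(|k|^{-2})$.
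\end{proof}

We can now join the two half-line potentials.

\begin{proposition}\label{Pglue}
We have $V^+(x)=V^-(-x)$ for almost every $x\in(-1,1)$. The potential $V\in L^1_w$ that equals $V^+(x)$ for $x>-1$ and $V^-(-x)$ for $x<1$ satisfies $a_V=a$.
\end{proposition}

\begin{proof}
For $|x|<1$ we write
\[
f:=f^+(k,x),\qquad u:=u^+(k,x),\qquad h:=f^-(k,-x),\qquad v:=u^-(k,-x),
\]
and also $g_1:=g^+(k,x)$ and $g_2:=g^-(k,-x)$. Note that $h$ is the Jost solution at $-\infty$ for $V^-(-x)$. We fix $x$ and consider
\[
\Delta_j(k):=\frac{u\,\partial_x^jv-f\,\partial_x^jh}{a},\qquad j=0,1 .
\]
These functions are analytic for $\im k>\tau/2$. In the strip, \eqref{strip} gives
\[
\Delta_j=a\,g_1\partial^j_xg_2+\gamma\big(e_\zeta f\,\partial^j_xg_2-e_{-\zeta}\,g_1\partial^j_xh\big)-\frac{1+\gamma^2}{a}\,f\,\partial_x^jh .
\]
By \eqref{poly}, $\Delta_j$ is analytic in $\C^+$ and continuous in $\overline{\C^+}\setminus\{0\}$. Moreover, $k\Delta_j(k)\to0$ as $k\to0$. This is clear in case (E). In case (G) it holds because $ka$ is bounded near $0$ and $g_1\to0$.

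For real $k\ne0$ we have $v=a\tilde h-\tilde b_\zeta h$. Since $a\tilde a-b_\zeta\tilde b_\zeta=1$, it follows that $h=a\tilde v+b_\zeta v$. Together with \eqref{upm} this gives
\[
\Delta_j=\tilde f\,\partial_x^jv-f\,\partial_x^j\tilde v,
\]
first outside $Z$ and then, by continuity, on $\R\setminus\{0\}$. The right-hand side is odd in $k$. So $\Delta_j$ extends to an odd analytic function in $\C\setminus\{0\}$, and the singularity at $0$ is removable.

By the Riemann--Lebesgue lemma, $e^{-ikx}f\to1$, $e^{ikx}h\to1$ and $\partial_x(e^{ikx}h)\to0$ as $|k|\to\infty$ in $\overline{\C^+}$. With \eqref{asym} we get $\Delta_0=o(1)$ and $\Delta_1=2ik+o(|k|)$. Liouville's theorem and oddness give $\Delta_0=0$ and $\Delta_1=2ik$.

Let $k\in\R\setminus(Z\cup\{0\})$. We have shown that $(\xi_1,\xi_2)=(u,f)$ solves the linear system
\[
\xi_1v-\xi_2h=0,\qquad \xi_1v'-\xi_2h'=2ika .
\]
Its determinant is $[h,v]=a[h,\tilde h]=2ika\ne0$. The same identity shows that $(h,v)$ is also a solution. Hence $u=h$ for all $|x|<1$.

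Thus the nontrivial function $h$ solves \eqref{SE} on $(-1,1)$ both with $V^+(x)$ and with $V^-(-x)$, and the two potentials agree there. The Jost solutions of $V$ on $(-1,1)$ are $f_+=f$ and $f_-=h$, and $[h,f]=[u,f]=2ika$. So $a_V=a$ almost everywhere on $\R$. Since $\kappa a$ and $\kappa a_V$ are bounded and analytic, $a_V=a$ in $\C^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Necessity follows from \eqref{ab} and Proposition \ref{Pdirect}, and sufficiency from Proposition \ref{Pglue}. The last assertion holds because $V$ is exceptional exactly when $ka_V(k)\to0$ as $k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $V\in\cS$. Proposition \ref{Pdirect}, applied with all the weights $\omega=(1+|x|)^n$, gives (i) and (ii). It also shows that all the derivatives of $\kappa b_V$ are bounded. For real $k$ with $|k|\ge1$ the function $m_-$ is uniformly bounded, and
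\[
m_-'(k,x)=\int_0^\infty e^{2iks}V(x-s)m_-(k,x-s)\,ds,\qquad 2ik\,b_V(k)=\int_\R e^{-2ikx}V(x)m_-(k,x)\,dx .
\]
The first formula shows by induction that every $x$-derivative of $m_-$ is uniformly bounded. Integrating by parts in the second, we see that $b_V$ decays faster than any power. By interpolation, so do the derivatives of $\kappa b_V$. Hence $kb_V\in\cS$, and (iii) follows from \eqref{ab}.

Conversely, assume (i)--(iii). We take $\omega=1$ and use cut-offs in $C_0^\infty$. Let $c_0:=\lim_{k\to0}ka(k)$. Put $\nu=1$ if $c_0\ne0$ and $\nu=0$ otherwise, so that $A=\kappa^\nu a$ is $C^\infty$ on $\R$.

\emph{Step 1: $A-1\in\cB^+$.} For large real $k$, the function $\log a+\log\tilde a$ agrees with an even Schwartz function $\hat\phi$. Put $\eta(k):=\int_0^\infty e^{2iks}\phi(s)\,ds$, so that $\hat\phi=\eta+\tilde\eta$. For large $|k|$, the function $\log a-\eta$ is analytic in $\C^+$, continuous up to $\R$, and odd on $\R$. It tends to zero at infinity. By odd reflection it extends to a function that is analytic at infinity. On $\R$ the function $\eta$ has an asymptotic expansion in powers of $1/k$ that can be differentiated, and hence so does $A$. For a suitable constant $c_1$, the function $A-1-c_1(k+i)^{-1}$ and all its derivatives are therefore $O(k^{-2})$. Since $W^{1,2}(\R)\subset\cA_\omega$ for $\omega=1$, the claim follows from \eqref{Bchar} and Proposition \ref{Palg}(d).

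\emph{Step 2: construction of $b$.} We use the following elementary fact. If a function $d$ and all its derivatives decay faster than any power as $k\to+\infty$, then there is a smooth $p>0$ such that $p$ and $d/p$ have the same property.

To see this, choose $R_1\ge1$ and $R_{n+1}\ge2R_n$ such that $|\partial_k^jd|\le k^{-2n}$ for $j\le n$ and $k\ge R_n$. Let $\chi$ be a cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
\mu(t):=\sum_{n\ge1}\big(1-\chi(t/R_n)\big),\qquad p(k):=\exp\Big(-\int_1^k\mu(t)\,\frac{dt}t\Big).
\]
The derivatives of $\log p$ are bounded, $\mu\to\infty$, and $1/p\le k^n$ on $[R_n,R_{n+1}]$. This proves the fact. The substitution $k\mapsto1/k$ gives the analogous statement for functions that vanish to infinite order as $k\to0+$.

Now let $d:=a\tilde a-1$, which is even. For large $k>0$ we take $b:=p$. For small $k>0$ there are three cases.
\begin{itemize}
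\item If $\nu=1$, we take $b:=-(c_0/k)\sqrt{-k^2d/c_0^2}$, where the root equals $1$ at $k=0$.
\item If $\nu=0$ and $d=(-1)^nk^{2n}d_1$ with $n\ge0$ and $d_1(0)\ne0$, we take $b:=k^n\sqrt{d_1}$.
\item If $\nu=0$ and $d$ vanishes to infinite order at $0$, we take $b>0$ such that $b$ and $d/b$ both vanish to infinite order.
\end{itemize}
By interpolating between logarithms we extend $b$ to a smooth function without zeros on $\R^+$. Then we put $b(-k):=d(k)/b(k)$ for $k>0$. In the first two cases the formula for $b$ then holds on both sides of $0$. So $\kappa^\nu b\in\cS$, and $(a,b)$ satisfies the hypotheses of Theorem \ref{T1}.

\emph{Step 3: smoothness.} We carry out the construction of this section. The kernels $F^\pm_\zeta$ do not depend on $N$. Indeed, let $\gamma_1,\gamma_2$ correspond to two values of $N$. By \eqref{poly}, $(\gamma_1-\gamma_2)e_{\pm\zeta}/a$ is analytic in the strip $0<\im k<\tau$, continuous in its closure, and $O(|k|^{-2})$. So the changes in $P^\pm_\zeta$ and $Q^\pm_\zeta$ cancel by Cauchy's theorem.

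For a given $N$, the functions $r^\pm e_{\pm\zeta}$ are smooth, and they are $O(|k|^{-N})$ together with all their derivatives. Also, $\gamma/a=O(|k|^{-N})$ on $\Gamma$. Hence $F^\pm_\zeta$ has $N-2$ continuous derivatives, and they decay faster than any power at $+\infty$. As $N$ is arbitrary, this holds for all derivatives.

Differentiating \eqref{Mar} repeatedly in $x$, we see that $K(x,\cdot)$ is smooth with values in $L^1$, with rapidly decaying derivatives. By \eqref{Vform}, $V^\pm$ are smooth and decay rapidly with all their derivatives. Since $V^+(x)$ and $V^-(-x)$ agree on $(-1,1)$, we conclude that $V\in\cS$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The second assertion follows from Proposition \ref{Pdirect}, since $\kappa\cB^+\subset\cA^+_w$.

For the first, let $\chi$ be an even cut-off that equals $1$ near $0$ and wherever $|\Phi\tilde\Phi-1|\ge1/2$. For $t\in\C$, the function
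\[
\log\big(1+(1-\chi)(\Phi\tilde\Phi-1)\big)+t\chi
\]
is an even element of $\cA_w$. So it equals $\eta+\tilde\eta$ for some $\eta\in\cA_w^+$. Put $a:=e^{-\eta}\Phi$, and choose $t$ so that $a(0)^2=e^{-t}\Phi(0)^2\ne1$. Then $d:=a\tilde a-1$ has compact support and $d(0)\neq0$.

For large real $k$ the function $\log a$ is odd. By odd reflection, $a$ is analytic at infinity. Hence, for large $|k|$, $a$ is an analytic function of $(1-\chi_1)(k+i)^{-1}\in\cB$, where the cut-off $\chi_1$ equals $1$ on a long interval. Since $a$ is of class $\cB$ in $\R$, Proposition \ref{Palg}(b),(d) shows that $a-1\in\cB^+$.

Let $\chi_2$ be an even cut-off that equals $1$ near $0$ and is supported in a symmetric interval where $d\ne0$. Put $p:=\exp(\frac12\chi_2\log d)$. Let $\chi_3$ be a cut-off equal to $1$ near the support of $d$. We define $b:=\chi_3p$ for $k\ge0$ and $b:=d/p$ for $k\le0$. The two formulas agree near $0$, so $b\in\cB_0$. Moreover, $b\tilde b=d$. Thus \eqref{det} and (E) hold, and Theorem \ref{T1} applies.
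\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Choose $\alpha<1$ with $\alpha/(1+\alpha)>\beta$. We write $z:=i/k$ and use principal powers. Let
\[
\Phi(k):=e^{-z^\alpha}\cos\big(z^{\alpha/2}\big).
\]
Its zeros in $\C^+$ are the points $k_n=i\big(\pi(n+\tfrac12)\big)^{-2/\alpha}$, $n=0,1,\dots$.

Take $\delta\in(0,\pi/2)$ with $\alpha(\pi/2+\delta)<\pi/2$. In the sector $-\delta\le\arg k\le\pi+\delta$ we have
\[
|\Phi|\le Ce^{-c|k|^{-\alpha}},\qquad |\Phi-1|\le C|k|^{-\alpha}.
\]
Let $\Lambda$ be the boundary of this sector, oriented from left to right. By Laplace inversion, $\Phi-1=\hat\phi$, where $\phi(s)=0$ for $s<0$ and
\[
\phi(s)=\frac1\pi\int_\Lambda(\Phi(k)-1)e^{-2iks}\,dk=\frac1\pi\int_\Lambda\Phi(k)e^{-2iks}\,dk,\qquad s>0 .
\]
The first integral is $O(s^{\alpha-1})$. For $s\ge1$ the second is bounded by
\[
C\int_0^\infty e^{-c(t^{-\alpha}+st)}\,dt\le Ce^{-cs^{\alpha/(1+\alpha)}} .
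\]
So $\Phi\in1+\cA_w^+$ for $\omega=e^{|x|^\beta}$, and the same holds for $\Phi(k-\sqrt\lambda)$. Corollary \ref{C1} gives a potential whose eigenvalues outside $[0,\infty)$ are the numbers $(\sqrt\lambda+k_n)^2$. They converge to $\lambda$, and they are negative if $\lambda=0$. This proves (a).

For (b), let $\Phi:=e^{-z}e^{-\sqrt z}$. Both factors are bounded and analytic in $\C^+$. The function $\Phi$ is $C^\infty$ on $\R$, and $\partial_k^j(\Phi-1)=O(|k|^{-1/2-j})$ at infinity for every $j$. Hence $\Phi\in1+\cA_w^+$ for $\omega=1$, and Corollary \ref{C1} applies again.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} Z. S. Agranovich and V. A. Marchenko, \emph{The Inverse Problem of Scattering Theory}, Gordon and Breach, New York, 1963.
\bibitem{Bl} V. A. Blashchak, An analog of the inverse problem in the theory of scattering for a non-selfadjoint operator I, II, Differ. Uravn. 4 (1968).
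\bibitem{Bo} S. B\"ogli, Schr\"odinger operator with non-zero accumulation points of complex eigenvalues, Comm. Math. Phys. 352 (2017), 629--639.
\bibitem{BFV} A. Borichev, R. L. Frank and A. Volberg, Counting eigenvalues of Schr\"odinger operators with fast decaying complex potentials, arXiv:1811.05591.
\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979), 121--251.
\bibitem{Do} Y. Domar, Harmonic analysis based on certain commutative Banach algebras, Acta Math. 96 (1956), 1--66.
\bibitem{EKMT} I. Egorova, E. Kopylova, V. A. Marchenko and G. Teschl, Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited, Russian Math. Surveys 71 (2016), 391--415.
\bibitem{Fa} L. D. Faddeev, Properties of the $S$-matrix of the one-dimensional Schr\"odinger equation, Trudy Mat. Inst. Steklov. 73 (1964), 314--336.
\bibitem{FLS} R. L. Frank, A. Laptev and O. Safronov, On the number of eigenvalues of Schr\"odinger operators with complex potentials, J. London Math. Soc. 94 (2016), 377--390.
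\bibitem{GM} F. Gesztesy and K. A. Makarov, (Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited, Integral Equations Operator Theory 47 (2003), 457--497.
\bibitem{Ko} E. Korotyaev, 1D Schr\"odinger operators with complex potentials, arXiv:1909.08454.
\bibitem{Ly} V. E. Lyantse, An analog of the inverse problem of scattering theory for a nonselfadjoint operator, Mat. Sb. 72 (1967), 537--557.
\bibitem{Ma} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.
\bibitem{Mo} A. Mostafazadeh, Spectral singularities of complex scattering potentials and infinite reflection and transmission coefficients at real energies, Phys. Rev. Lett. 102 (2009), 220402.
\bibitem{MS} Ya. Mykytyuk and N. Sushchyk, Inverse scattering problems for half-line Schr\"odinger operators and Banach algebras, Opuscula Math. 38 (2018), 719--731.
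\bibitem{Na} M. A. Naimark, Investigation of the spectrum and the expansion in eigenfunctions of a nonselfadjoint operator of the second order on a semi-axis, Trudy Moskov. Mat. Obshch. 3 (1954), 181--270.
\bibitem{NW} I. Naumkin and R. Weder, $L^p-L^{p'}$ estimates for matrix Schr\"odinger equations, J. Evol. Equ. 21 (2021), 891--919.
\bibitem{Pap} V. G. Papanicolaou, Periodic Jacobi operators with complex coefficients, J. Spectr. Theory 11 (2021), 781--819.
\bibitem{Pa} B. S. Pavlov, On a non-selfadjoint Schr\"odinger operator I--III, Probl. Mat. Fiz. 1--3, Leningrad Univ., 1966--1968.
\bibitem{RS} H. Reiter and J. D. Stegeman, \emph{Classical Harmonic Analysis and Locally Compact Groups}, 2nd ed., Oxford University Press, 2000.
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{Tk} V. A. Tkachenko, Spectral analysis of the nonselfadjoint Hill operator, Dokl. Math. 45 (1992), 78--82.
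\bibitem{Yu} V. Yurko, \emph{Method of Spectral Mappings in the Inverse Problem Theory}, VSP, Utrecht, 2002.
\bibitem{Zh} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989), 895--938.
\end{thebibliography}

\end{document}
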